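\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{The sharp damping condition for convergence to equilibrium in non-autonomous wave equations and gradient systems with nonlinear friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semilinear wave equations and second order gradient systems with a real analytic potential, a nonlinear damping of size $a(|u_t|)|u_t|$ and a decaying source. We first prove a Lipschitz version of the \L ojasiewicz inequality. We then show that every bounded solution has finite length and converges to a single steady state if $\int_0^1 ds/a(s)<\infty$, that is, if a free particle subject to the same friction travels only a finite distance. For the damping $|u_t|^\alpha u_t$ this gives the whole range $0\le\alpha<1$ for every analytic potential, whereas earlier results require $\alpha<\vartheta/(1-\vartheta)$, with $\vartheta$ the \L ojasiewicz exponent. A rate of convergence is obtained as well. Finally, if the integral diverges, we construct a bounded solution that does not converge.
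\medskip

\noindent{\bf Keywords}: wave equation; gradient system; nonlinear damping; non-autonomous; \L ojasiewicz inequality; convergence to equilibrium.\\
\noindent{\bf AMS Subject Classification}: 35B40, 35L71, 34D05, 32B20
\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of the damped wave equation
\begin{align}
&u_{tt}+g(x,u_t)-\Delta u+F_u(x,u)=S\quad\text{in }(0,\infty)\times\Omega,\label{wave}\\
&u=0\ \text{ on }\partial\Omega\qquad\text{or}\qquad\partial_{\mathbf n}u=0\ \text{ on }\partial\Omega,\label{bc}
\end{align}
and of its finite dimensional counterpart
\begin{equation}\label{ode}
u''+g(u')+\nabla F(u)=S(t).
\end{equation}
Here $\Omega\subset\R^d$, $d\le3$, is a smooth bounded domain, $u$ takes values in $\R^m$, $m\ge1$, the potential $F$ is real analytic in $u$, and the source $S$ decays as $t\to\infty$.

The model damping is $g(v)=|v|^\alpha v$. It describes linear friction for $\alpha=0$ and quadratic drag for $\alpha=1$. When $\alpha>0$, the friction coefficient vanishes as the motion slows down. The energy still forces a bounded solution to approach the set of steady states. This set may be a continuum, however, and the question is whether the solution selects one of its points.

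Let us review what is known. For linear damping the answer is affirmative, by the method of \L ojasiewicz and Simon \cite{S83}; see \cite{HJ98} for \eqref{ode} and \cite{J98,HJ99} for \eqref{wave}. Decaying sources were treated in \cite{HT01,CJ03}. For nonlinear damping, Chergui proved convergence for \eqref{ode} in \cite{C08} and for \eqref{wave} in \cite{C09}, under the condition
\begin{equation}\label{chergui}
\alpha<\frac{\vartheta}{1-\vartheta}.
\end{equation}
Here $\vartheta\in(0,\frac12]$ is an exponent for which the potential energy $E$ satisfies $|E(u)-E(\psi)|^{1-\vartheta}\le C\|E'(u)\|$ near the steady states $\psi$. Later work added sources \cite{BC11}, decay estimates \cite{BH11}, general friction laws \cite{BCF12,BF16} and time dependent coefficients \cite{B15}; see also the monograph \cite{HJ15}. All these results assume a relation between the damping and the \L ojasiewicz inequality. In the other direction, convergence is known to fail for quadratic drag and a non-analytic potential with a flat bottom (see \cite{HJ15}).

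Condition \eqref{chergui} is restrictive. It gives $\alpha<1$ only if $\vartheta=\frac12$, and it gives $\alpha<\frac13$ for $F(u)=u^4$. Moreover, $\vartheta$ can be arbitrarily small and is rarely known. As far as we know, convergence for all analytic potentials has remained open for every $\alpha\in(0,1)$, even for \eqref{ode} with $S=0$.

Our results answer this question for general friction laws $g(v)\approx a(|v|)v$. First, we attach to any analytic function $f$ small, uniformly Lipschitz vector fields $X$ with $X\cdot\nabla f\approx f$ (Theorem \ref{T1}). Second, we prove that every bounded solution of \eqref{wave}--\eqref{bc} or \eqref{ode} converges if
\begin{equation}\label{stop}
\int_0^1\frac{ds}{a(s)}<\infty
\end{equation}
(Theorem \ref{T2}), and we estimate the rate for power laws (Theorem \ref{T3}). The integral in \eqref{stop} is the distance traveled by a free particle of initial speed one. It does not involve the potential. Third, we show that \eqref{stop} is necessary (Theorem \ref{T4}). In particular, all bounded solutions of $u''+|u'|^\alpha u'+\nabla F(u)=0$ converge, for all $m$ and all analytic $F$, if and only if $\alpha<1$.

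We now describe the method and its origins. The scheme is the one that Jiang, Wu and Zheng \cite{JWZ} used, following \cite{HT01,CJ03}, for the Cahn--Hilliard--Darcy system with a mass source. One restores monotonicity by adding the tail of the source to the energy, uses analyticity to bound this modified energy by its dissipation, and sums the length of the trajectory over dyadic pieces. We also obtain compactness from convergence of the energy, as is done there for the pullback attractor.

The second step of this scheme needs a new tool. The proofs leading to \eqref{chergui} test the equation with the force $E'(u)$, which near a degenerate steady state can be much smaller than the square root of the energy. For homogeneous potentials one avoids this loss by testing with $u$ itself, as in the decay estimates of \cite{HZ88}. The fields of Theorem \ref{T1} replace this multiplier for an arbitrary analytic potential. They show that, on average over suitable time intervals, the kinetic energy controls the total energy.

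The idea of constructing such fields by resolution of singularities goes back to Palamodov's work on the converse of the Lagrange--Dirichlet theorem \cite{P95}; see also the weakly logarithmic fields of Burgos and Paternain \cite{BP22}. Solutions of that conservative problem were recently announced in \cite{Y26,LD26}. We use none of these results. The known difficulty is that a field constructed on a resolution need not descend to a Lipschitz field. We get around it by resolving on the space of $2^n$-tuples of points and then applying the finiteness principle of Fefferman and Shvartsman \cite{FS18}.

Section 2 contains the assumptions and the main results. In Section 3 we prove Theorem \ref{T1} and construct the multiplier. Section 4 deals with convergence and its rate, and Section 5 with the necessity of \eqref{stop}. The two deep theorems that we quote are stated in the Appendix.

\section{Preliminaries and Main Results}

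For problem \eqref{wave}--\eqref{bc} we put $H=L^2(\Omega;\R^m)$, and $V=H^1_0(\Omega;\R^m)$ or $V=H^1(\Omega;\R^m)$ according to the boundary condition. The potential energy is
\[
E(u)=\int_\Omega\Big(\frac12|\nabla u|^2+F(x,u)\Big)dx .
\]
For \eqref{ode} we put $H=V=\R^m$ and $E=F$, and integrals over $\Omega$ are to be omitted. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $H$, and $\langle\cdot,\cdot\rangle$ for the duality between $V'$ and $V$. A steady state is a point $\psi\in V$ with $E'(\psi)=0$. We set $s_-=\max\{-s,0\}$. The positive constants $c,C$ may change from line to line. They may depend on the solution under consideration, but never on time or on the parameter $\e$.

We make the following assumptions.

\medskip
\noindent{\bf (A1)} The function $a:(0,\infty)\to(0,\infty)$ satisfies
\[
a(s)\le a(\lambda s)\le\lambda^qa(s),\qquad s>0,\ \lambda\ge1,
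\]
for some $q\ge0$, with $q\le4$ if $d=3$. With $G(s)=sa(s)$ and $\Phi(s)=s^2a(s)$, the Carath\'eodory function $g$ satisfies
\[
g(x,v)\cdot v\ge c\,\Phi(|v|),\qquad |g(x,v)|\le C\,G(|v|).
\]

\noindent{\bf (A2)} In \eqref{ode}, $F$ is real analytic. In \eqref{wave}, $F$ is measurable in $x$, and for every $R>0$ the functions $F(x,\cdot)$ extend holomorphically, with a common bound, to a common complex neighborhood of $\{u\in\R^m:|u|\le R\}$. Moreover, $|\partial_u^3F(x,u)|\le C(1+|u|^r)$ for some $r\ge0$, with $r<3$ if $d=3$.

\medskip
\noindent{\bf (A3)} $S\in L^1_{loc}([0,\infty);H)$, and there is a nonincreasing integrable function $h:[0,\infty)\to(0,\infty)$ such that
\[
\int_t^\infty\Phi\big(G^{-1}(\|S\|)\big)\,ds\le\int_t^\infty\Phi(h)\,ds,\qquad t\ge0 .
\]

Note that $G$ and $\Phi$, extended by $0$ at $0$, are increasing homeomorphisms of $[0,\infty)$. By distinguishing the cases $s\le\lambda$ and $s>\lambda$, we obtain for all $s\ge0$ and $\lambda>0$
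\begin{equation}\label{elem}
s\le\lambda+\frac{\Phi(s)}{G(\lambda)},\qquad
s^2\le\lambda^2+\frac{\Phi(s)}{a(\lambda)},\qquad
G(s)\le G(\lambda)+\frac{\Phi(s)}{\lambda}.
\end{equation}

\begin{definition}
A \emph{solution} is a function $u\in C([0,\infty);V)\cap C^1([0,\infty);H)$, with $\int_\Omega\Phi(|u_t|)dx$ locally integrable in time, that satisfies $u_{tt}+g(\cdot,u_t)+E'(u)=S$ in the sense of $V'$-valued distributions and
\begin{equation}\label{EI}
\cH(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega g(x,u_t)\cdot u_t\,dx\,dt\le\cH(t_1)+\int_{t_1}^{t_2}(S,u_t)\,dt,\qquad 0\le t_1\le t_2,
\end{equation}
where $\cH=\frac12\|u_t\|^2+E(u)$. It is \emph{bounded} if $\sup_{t\ge0}\|u(t)\|_V<\infty$.
\end{definition}

\begin{remark}
This is the usual class of finite energy solutions. For instance, let $g(v)=|v|^\alpha v$ with $0\le\alpha<1$, let $F=\frac14(|u|^2-1)^2$, and let $S$ satisfy {\rm(A3)}. By the standard theory of monotone operators, every datum in $V\times H$ generates a unique solution. It is bounded by \eqref{diss} below.
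\end{remark}

Our first result is the analytic tool.

\begin{theorem}\label{T1}
Let $f$ be real analytic near $p_0\in\R^n$, with $f(p_0)=0$. There exist a closed ball $B$ centered at $p_0$ and constants $\theta\in(0,\frac13)$, $\e_0\in(0,1)$, $C>0$ with the following property. For every $\e\in(0,\e_0]$ there is a map $X_\e:B\to\R^n$ such that
\begin{gather}
|X_\e(p)|\le C\e^\theta,\qquad |X_\e(p)-X_\e(p')|\le C|p-p'|\qquad\text{for }p,p'\in B,\label{X1}\\
|X_\e\cdot\nabla f|\le C|f|\ \text{ on }B,\qquad X_\e\cdot\nabla f\ge f\ \text{ on }B\cap\{0<f\le\e\}.\label{X2}
\end{gather}
\end{theorem}

Taking $\e=f(p)$, we recover the \L ojasiewicz inequality $f^{1-\theta}\le C|\nabla f|$. The additional information is the Lipschitz bound, which is uniform in $\e$. It leads to our main theorem.

\begin{theorem}\label{T2}
Assume {\rm(A1)--(A3)} and \eqref{stop}. Let $u$ be a bounded solution of \eqref{wave}--\eqref{bc} or of \eqref{ode}. Then $\int_0^\infty\|u_t\|\,dt<\infty$, and there is a steady state $\psi$ such that
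\[
\lim_{t\to\infty}\big(\|u(t)-\psi\|_V+\|u_t(t)\|\big)=0 .
\]
\end{theorem}

For power laws the convergence is algebraic.

\begin{theorem}\label{T3}
Assume {\rm(A1)} with $a(s)=s^\alpha$, $0\le\alpha<1$, and {\rm(A2)}. Suppose that
\begin{equation}\label{assS}
\sup_{t\ge0}\,(1+t)^{1+\alpha+\rho}\int_t^\infty\|S\|^{\frac{\alpha+2}{\alpha+1}}ds<\infty\qquad\text{for some }\rho>0 .
\end{equation}
Then Theorem \ref{T2} applies to every bounded solution, and
\begin{equation}\label{rate}
\|u(t)-\psi\|\le C(1+t)^{-\gamma},\qquad
\gamma=\min\Big\{\frac{1-\alpha}{\alpha},\ \frac{(\alpha+1)\theta}{1-(\alpha+2)\theta},\ \frac{\rho}{\alpha+2}\Big\}.
\end{equation}
Here $\theta\in(0,\frac13)$ depends only on $E$ and $\psi$, and the first entry is omitted if $\alpha=0$.
\end{theorem}

Finally, condition \eqref{stop} cannot be weakened.

\begin{theorem}\label{T4}
Let $a$ satisfy {\rm(A1)} and $\int_0^1ds/a(s)=\infty$. Take $m=2$, $g(v)=a(|v|)v$, $F(u)=\frac14(|u|^2-1)^2$ and $S=0$. Then \eqref{ode} has a bounded solution whose set of limit points is the whole unit circle. Regarded as a function independent of $x$, it is also a bounded nonconvergent solution of \eqref{wave} with Neumann conditions.
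\end{theorem}

\begin{remark}
(i) If $a(s)=s(\log\frac1s)^b$ near $0$, then \eqref{stop} holds exactly when $b>1$.

(ii) One cannot take $\rho=0$ in \eqref{assS}. Indeed, $u=\sin\log(1+t)$ solves \eqref{ode} with $F=0$, $g(v)=|v|^\alpha v$ and $S=O((1+t)^{-1-\alpha})$. The first entry in \eqref{rate} is the exact rate for a free particle. For $\alpha=0$, \eqref{assS} and $\gamma$ take the same form as in \cite{JWZ}.

(iii) We do not claim that $\theta$ is the best \L ojasiewicz exponent. Also, Theorem \ref{T4} concerns systems. It does not decide what happens for the scalar wave equation when $\alpha\ge1$.
\end{remark}

\section{A Lipschitz Version of the \L ojasiewicz Inequality}

\subsection{Proof of Theorem \ref{T1}}

We may assume that $f$ does not vanish identically near $p_0$, since otherwise $X_\e=0$ will do. Put $N=2^n$. The plan is to construct the values of $X_\e$ at $N$ arbitrary points and then to apply Lemma \ref{FS}.

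\medskip
\emph{Step 1. Resolution on the space of $N$-tuples.} Consider the following analytic functions of $\mathbf p=(p_1,\dots,p_N)\in(\R^n)^N$ near $(p_0,\dots,p_0)$:
\begin{equation}\label{list}
f(p_j)\quad(1\le j\le N),\qquad\text{the coordinates of }p_j-p_l\quad(1\le j<l\le N).
\end{equation}
None of them vanishes identically. We apply Lemma \ref{res} to their product and obtain a proper surjective analytic map $\pi:M\to\mathcal U$. We choose $B$ so small that $B^N\subset\mathcal U$.

In the ring of analytic germs, a divisor of a monomial is a monomial times a unit. Hence the compact set $\pi^{-1}(B^N)$ is covered by finitely many charts, with coordinates $y=(y_1,\dots,y_{nN})$, in each of which every function $\varphi$ from \eqref{list} has the form
\begin{equation}\label{mono}
\varphi(\pi(y))=b(y)\prod_i y_i^{k_i},\qquad b\ne0 .
\end{equation}
By shrinking the charts before passing to a finite subcover, we may assume that $|b|\ge c_0>0$ and that $\nabla b$ and $D\pi$ are bounded. Let $\mu\ge4$ be an upper bound for all the degrees $\sum_ik_i$, and set
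\[
\theta=1/\mu,\qquad\sigma=(2\e/c_0)^\theta .
\]

\emph{Step 2. The values at $N$ points.} Let $\mathbf p\in B^N$, and choose $y$ in one of the charts with $\pi(y)=\mathbf p$. Define
\[
\eta_i=\begin{cases}2y_i,&|y_i|\le\sigma,\\ 0,&|y_i|>\sigma,\end{cases}
\qquad\quad \boldsymbol\xi=(\xi_1,\dots,\xi_N)=D\pi(y)\eta\in(\R^n)^N .
\]
Then $|\boldsymbol\xi|\le C\sigma$. Differentiating \eqref{mono} in the direction $\eta$, we find
\begin{equation}\label{euler}
\boldsymbol\xi\cdot\nabla\varphi(\mathbf p)=\varphi(\mathbf p)\Big(2\sum_{i:\,|y_i|\le\sigma}k_i+\frac{\eta\cdot\nabla b(y)}{b(y)}\Big).
\end{equation}
This identity also holds if some $y_i$ vanish. We fix $\e_0\in(0,1)$ so small that $\sigma\le1$ and $|\eta\cdot\nabla b/b|\le1$ whenever $\e\le\e_0$. The bracket in \eqref{euler} is then bounded by $2\mu+1$. Applying this to each function in \eqref{list}, we get, with $C_0$ independent of $\e$ and $\mathbf p$,
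\begin{equation}\label{fin1}
|\xi_j|\le C_0\e^\theta,\qquad|\xi_j\cdot\nabla f(p_j)|\le C_0|f(p_j)|,\qquad|\xi_j-\xi_l|\le C_0|p_j-p_l| .
\end{equation}

Suppose now that $0<f(p_j)\le\e$, and consider \eqref{mono} for $\varphi=f(p_j)$. There must be an index $i$ with $k_i\ge1$ and $|y_i|\le\sigma$, because otherwise $|f(p_j)|\ge c_0\sigma^\mu=2\e$. So the bracket in \eqref{euler} is at least $1$, and
\begin{equation}\label{fin2}
\xi_j\cdot\nabla f(p_j)\ge f(p_j)\qquad\text{if }0<f(p_j)\le\e .
\end{equation}

\emph{Step 3. Selection.} For $p\in B$ let $\Gamma(p)$ be the set of all $\xi\in\R^n$ such that
\[
|\xi|\le C_0\e^\theta,\qquad|\xi\cdot\nabla f(p)|\le C_0|f(p)|,\qquad\text{and }\ \xi\cdot\nabla f(p)\ge f(p)\ \text{ if }0<f(p)\le\e .
\]
This set is compact and convex. By \eqref{fin1} and \eqref{fin2} it is nonempty, and the restriction of $\Gamma$ to any set of at most $N$ points has a $C_0$-Lipschitz selection. (If there are fewer than $N$ points, repeat one of them.) By Lemma \ref{FS}, $\Gamma$ has a selection $X_\e$ on $B$ whose Lipschitz constant depends only on $n$ and $C_0$. It satisfies \eqref{X1} and \eqref{X2}. \qed

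\subsection{The multiplier near a steady state}

We transfer Theorem \ref{T1} to the functional $E$ by a Lyapunov--Schmidt reduction.

\begin{proposition}\label{mult}
Assume {\rm(A2)} and let $\psi$ be a steady state. There exist an open ball $\cN\subset V$ centered at $\psi$, constants $\theta\in(0,\frac13)$ and $\e_0\in(0,1)$, and continuous maps $W,Y_\e:\cN\to V$, $0<\e\le\e_0$, with the following properties. For $u,v\in\cN$,
\begin{gather}
\|W(u)\|_V\le C,\qquad\|Y_\e(u)\|_V\le C\e^\theta,\label{M1}\\
\|W(u)-W(v)\|+\|Y_\e(u)-Y_\e(v)\|\le C\|u-v\| .\label{M2}
\end{gather}
If $u\in\cN$ and $e:=E(u)-E(\psi)\le\e$, then
\begin{equation}\label{M3}
\langle E'(u),Y_\e(u)+W(u)\rangle\ge e-Ce_-+c\|W(u)\|_V^2 .
\end{equation}
\end{proposition}

\begin{proof}
We first note that \eqref{X2} implies
\begin{equation}\label{X3}
X_\e\cdot\nabla f\ge f-Cf_-\qquad\text{on }B\cap\{f\le\e\}.
\end{equation}
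For \eqref{ode} it therefore suffices to apply Theorem \ref{T1} to $f=F-F(\psi)$ and to take $Y_\e=X_\e$ and $W=0$.

Consider now \eqref{wave}. By the growth condition in (A2), $E$ is of class $C^2$ on $V$ and $E''$ is Lipschitz on bounded sets. Since the growth is subcritical, the usual elliptic bootstrap shows that $\psi$ belongs to the domain $\mathcal D\subset H^2\subset L^\infty$ of the Laplacian with the condition \eqref{bc}. In particular, $F_{uu}(\cdot,\psi)$ is bounded.

Let $P$ be the orthogonal projection in $H$ onto the span of the first $n$ eigenfunctions of $-\Delta$, and let $Q=I-P$. If $n$ is large enough, then $E''(\psi)$ is coercive on $QV$. By continuity,
\begin{equation}\label{coer}
\langle E''(v)w,w\rangle\ge c\|w\|_V^2\qquad\text{for all }w\in QV\text{ and all }v\text{ near }\psi\text{ in }V .
\end{equation}

By (A2), the maps $v\mapsto F(\cdot,v)$ and $v\mapsto F_u(\cdot,v)$ are analytic on $L^\infty$. Hence $(p,v)\mapsto QE'(p+v)$ is analytic from $PH\times Q\mathcal D$ to $QH$. Its derivative in $v$ at $(P\psi,Q\psi)$ is an isomorphism by \eqref{coer}. The analytic implicit function theorem gives an analytic map $U$, from a neighborhood of $p_0=P\psi$ in $PH\simeq\R^n$ into $\mathcal D$, such that
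\begin{equation}\label{U}
U(p_0)=\psi,\qquad PU(p)=p,\qquad\langle E'(U(p)),w\rangle=0\quad\text{for all }w\in QV .
\end{equation}
The function $f(p)=E(U(p))-E(\psi)$ is analytic. Let $B,\theta,\e_0,X_\e$ be given by Theorem \ref{T1} for this function.

For $u\in\cN$ write $p=Pu$ and $w=u-U(p)\in QV$. We take $\cN$ so small that $p\in B$ and that \eqref{coer} holds on the segment from $U(p)$ to $u$. Taylor's formula, \eqref{coer} and \eqref{U} yield
\begin{equation}\label{tay1}
0\le e-f(p)\le C\|w\|_V^2,\qquad\langle E'(u),w\rangle\ge c\|w\|_V^2 .
\end{equation}
Differentiating the last identity in \eqref{U} with respect to $p$, we see that $\langle E''(U(p))DU(p)\xi,w\rangle=0$ for all $\xi\in PH$. Since $E''$ is symmetric and Lipschitz, and $\xi\cdot\nabla f(p)=\langle E'(U(p)),DU(p)\xi\rangle$, it follows that
\begin{equation}\label{tay2}
\big|\langle E'(u),DU(p)\xi\rangle-\xi\cdot\nabla f(p)\big|\le C|\xi|\,\|w\|_V^2 .
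\end{equation}

We define
\[
Y_\e(u)=DU(p)X_\e(p),\qquad W(u)=\Lambda w,
\]
where $\Lambda>0$ is a constant to be chosen. Then \eqref{M1} and \eqref{M2} follow from \eqref{X1}. If $e\le\e$, then $f(p)\le\e$ by \eqref{tay1}, so that \eqref{X3} applies. Moreover, \eqref{tay1} gives $f(p)\ge e-C\|w\|_V^2$ and $f(p)_-\le e_-+C\|w\|_V^2$. Combining this with \eqref{tay2}, we obtain
\[
\langle E'(u),Y_\e(u)+W(u)\rangle\ge e-Ce_-+(c\Lambda-C)\|w\|_V^2,
\]
with $c,C$ independent of $\Lambda$. A large choice of $\Lambda$ gives \eqref{M3}.
\end{proof}

\section{Convergence to Steady States}

Throughout this section we assume (A1)--(A3) and fix a bounded solution $u$. Condition \eqref{stop} will not be needed before Proposition \ref{length}.

\subsection{Uniform-in-time estimates}

We measure the velocity, the damping and the source by a single function of time. Set
\[
\nu_0=\Phi^{-1}\Big(\int_\Omega\Phi(|u_t|)\,dx\Big),\qquad\nu_1=G^{-1}(\|S\|),\qquad\nu=\max\{\nu_0,\nu_1,h\}.
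\]

\begin{lemma}\label{basic}
For a.e. $t$ we have
\begin{equation}\label{nu}
\|u_t\|\le C\nu,\qquad\|S-g(\cdot,u_t)\|_{V'}\le CG(\nu).
\end{equation}
Moreover, there is $C_1>0$ such that $z(t)=C_1\int_t^\infty(\Phi(\nu_1)+\Phi(h))\,ds$ satisfies
\begin{equation}\label{diss}
\cH(t_2)+z(t_2)+c\int_{t_1}^{t_2}\Phi(\nu)\,dt\le\cH(t_1)+z(t_1),\qquad0\le t_1\le t_2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\nu_0=0$, then $u_t=0$ and \eqref{nu} is clear. Let $\nu_0>0$. Integrating the second inequality in \eqref{elem} with $s=|u_t|$ and $\lambda=\nu_0$, we get $\|u_t\|\le C\nu_0$. Next let $\|y\|_V\le1$. The third inequality in \eqref{elem} and (A1) give
\[
\nu_0|y|\,G(|u_t|)\le\Phi(|u_t|)+\Phi(\nu_0|y|)\le\Phi(|u_t|)+\Phi(\nu_0)\big(1+|y|^{q+2}\big).
\]
Since $V\subset L^{q+2}$, integration yields $\|g(\cdot,u_t)\|_{V'}\le C\Phi(\nu_0)/\nu_0=CG(\nu_0)$. As $\|S\|=G(\nu_1)$, this proves \eqref{nu}.

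For $\delta\in(0,1)$ we have $G(\delta s)\le\delta G(s)$. Distinguishing the cases $\nu_1\le\delta\nu_0$ and $\nu_1>\delta\nu_0$, we find
\[
|(S,u_t)|\le CG(\nu_1)\nu_0\le C\delta\,\Phi(\nu_0)+C\delta^{-1}\Phi(\nu_1).
\]
The dissipation in \eqref{EI} is at least $c\Phi(\nu_0)$. Choosing $\delta$ small and then $C_1$ large, we obtain \eqref{diss}.
\end{proof}

By (A3), $z(t)$ is finite and tends to $0$. Since $u$ is bounded, $\cH$ is bounded from below. Hence \eqref{diss} shows that $\cH(t)$ has a limit $E_\infty$. The modified energy
\[
\cE(t)=\cH(t)-E_\infty+z(t)
\]
is continuous and tends to $0$. Because $\nu\ge h>0$, it is positive and strictly decreasing, and
\begin{equation}\label{tail}
\int_t^\infty\Phi(\nu)\,ds\le C\cE(t),\qquad t\ge0 .
\end{equation}

We shall use the equation in the following form. Let $I\subset(0,\infty)$ be a compact interval, and let $y\in C(I;V)\cap W^{1,\infty}(I;H)$ vanish at its endpoints. Then
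\begin{equation}\label{test}
\int_I\langle E'(u),y\rangle\,dt=\int_I\Big((u_t,y_t)+\langle S-g(\cdot,u_t),y\rangle\Big)dt .
\end{equation}
This follows by extending $y$ by zero and mollifying in time, since $G(\nu)$ is locally integrable by \eqref{elem}.

\subsection{The $\omega$-limit set}

\begin{proposition}\label{omega}
The set $u([0,\infty))$ is relatively compact in $V$, and $\|u_t(t)\|\to0$. Every limit point $\psi$ of $u(t)$ as $t\to\infty$ is a steady state with $E(\psi)=E_\infty$.
\end{proposition}

\begin{proof}
We write the proof for \eqref{wave}. For \eqref{ode} the gradient terms are absent and compactness is automatic. From \eqref{tail} and \eqref{elem}, with $\lambda$ arbitrarily small, we infer
\begin{equation}\label{small}
\lim_{t\to\infty}\int_t^{t+1}\big(\nu+\nu^2+G(\nu)\big)ds=0 .
\end{equation}
Let $t_k\to\infty$. After passing to a subsequence, $u(t_k)\rightharpoonup\psi$ in $V$. Put $u_k(s)=u(t_k+s)$ for $s\in[0,1]$. By \eqref{nu} and \eqref{small}, $u_k(s)\to\psi$ in $H$, uniformly in $s$. Since $u_k$ is bounded in $V$, the convergence is also weak in $V$ for each $s$, and it is uniform in $L^{r+3}$.

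Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int_0^1\chi\,ds=1$. We use \eqref{test} first with $y=\chi v$, $v\in V$, and then with $y=\chi u_k$. In both cases the right-hand side tends to zero by \eqref{nu} and \eqref{small}. The first choice gives $E'(\psi)=0$. The second gives
\[
\int_0^1\chi\|\nabla u_k\|^2ds\longrightarrow-\int_\Omega F_u(x,\psi)\cdot\psi\,dx=\|\nabla\psi\|^2 .
\]
Consequently $E_\infty=\lim_k\int_0^1\chi(s)\cH(t_k+s)\,ds=E(\psi)$. Since $\cH(t_k)\to E_\infty$ as well, we conclude that
\[
\|u_t(t_k)\|^2+\|\nabla u(t_k)\|^2\longrightarrow\|\nabla\psi\|^2 .
\]
Together with the weak convergence, this implies $u(t_k)\to\psi$ in $V$ and $u_t(t_k)\to0$ in $H$. As the sequence $t_k$ was arbitrary and $u\in C([0,\infty);V)$, the proposition follows.
\end{proof}

\subsection{Length of the trajectory}

We fix a limit point $\psi$ and take $\cN,\theta,\e_0,W,Y_\e$ from Proposition \ref{mult}. The key estimate bounds the time that the solution can spend at one energy level.

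\begin{lemma}\label{window}
There are $\kappa,C>0$ with the following property. Let $0<\e\le\e_0$, and let $I\subset(0,\infty)$ be a compact interval of length $T$ on which
\[
u(t)\in\cN,\qquad\frac\e2\le\cE(t)\le\e,\qquad z(t)\le\kappa\e .
\]
Then
\begin{equation}\label{time}
T\le C\Big(\frac1{a(\sqrt\e)}+\e^{\theta-\frac12}+\frac{\e^\theta}{G^{-1}(\e^{1-\theta})}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\e^{\theta-1/2}\ge1$, we may assume $T\ge1$. On $I$ the quantity $e=E(u)-E(\psi)$ satisfies
\[
e=\cE-\tfrac12\|u_t\|^2-z\le\e,\qquad e_-\le\tfrac12\|u_t\|^2+z .
\]
Write $Y=Y_\e(u(t))$ and $W=W(u(t))$. If $\kappa$ is small, \eqref{M3} and \eqref{nu} give
\begin{equation}\label{low}
\langle E'(u),Y+W\rangle\ge\cE-Cz-C\nu^2+c\|W\|_V^2\ge\frac\e4-C\nu^2+c\|W\|_V^2 .
\end{equation}

Let $\chi:I\to[0,1]$ be a Lipschitz function that vanishes at the endpoints, equals $1$ on the middle half of $I$, and satisfies $|\chi'|\le4/T$. By \eqref{M2}, the function $y=\chi^2(Y+W)$ is admissible in \eqref{test}, and $\|(Y+W)_t\|\le C\|u_t\|$ a.e. Using \eqref{low}, \eqref{M1} and \eqref{nu}, we obtain
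\[
\frac{\e T}8+c\int_I\chi^2\|W\|_V^2dt\le C\int_I\Big[\nu^2+\Big(\frac{\chi\nu}T+\chi^2G(\nu)\Big)\big(\e^\theta+\|W\|_V\big)\Big]dt .
\]
We have $G(\nu)\le a(1)\nu$ if $\nu\le1$, and $G(\nu)\le\Phi(\nu)$ if $\nu\ge1$. As $\|W\|_V$ is bounded, it follows that
\[
G(\nu)\|W\|_V\le a(1)\nu\|W\|_V+C\Phi(\nu).
\]
Young's inequality now allows us to absorb all terms containing $W$. Since also $\e^\theta\nu/T\le\nu^2+\e^{2\theta}/T^2$, we arrive at
\[
\e T\le C\int_I\big(\nu^2+\Phi(\nu)+\e^\theta G(\nu)\big)dt+\frac{C\e^{2\theta}}T .
\]
By \eqref{tail}, $\int_I\Phi(\nu)\,dt\le C\e$. Hence \eqref{elem} yields, for all $\lambda_1,\lambda_2>0$,
\[
\e T\le CT\big(\lambda_1^2+\e^\theta G(\lambda_2)\big)+C\e\Big(1+\frac1{a(\lambda_1)}+\frac{\e^\theta}{\lambda_2}\Big)+\frac{C\e^{2\theta}}T .
\]
We take $\lambda_1=\delta\sqrt\e$ and $\lambda_2=\delta G^{-1}(\e^{1-\theta})$ with $\delta\in(0,1)$. The first term on the right is then at most $C\delta\e T$, and it is absorbed for a fixed small $\delta$. Moreover, $a(\lambda_1)\ge\delta^qa(\sqrt\e)$. Thus
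\[
T\le C\Big(1+\frac1{a(\sqrt\e)}+\frac{\e^\theta}{G^{-1}(\e^{1-\theta})}\Big)+\frac{C\e^{2\theta-1}}T,
\]
which implies \eqref{time}.
\end{proof}

\begin{proposition}\label{length}
Assume \eqref{stop}. If $0<t_0<t^*$, $\cE(t_0)\le\e_0$ and $u(t)\in\cN$ on $[t_0,t^*]$, then
\begin{equation}\label{len}
\int_{t_0}^{t^*}\|u_t\|\,dt\le C\Big(\cE(t_0)^\theta+\int_0^{\sqrt{\cE(t_0)}}\frac{ds}{a(s)}+\int_{t_0}^\infty h\,dt\Big),
\end{equation}
where $C$ does not depend on $t_0$ or $t^*$.
\end{proposition}

\begin{proof}
For $j\ge1$ put $\epsilon_j=2^{-j}\cE(t_0)$ and define $t_j$ by $\cE(t_j)=\epsilon_j$. We also write $\epsilon_0=\cE(t_0)$. For each $j\ge0$ with $t_j<t^*$, let $I_j=[t_j,\min\{t_{j+1},t^*\}]$. Denote its length by $T_j$ and its midpoint by $m_j$. By \eqref{elem} and \eqref{tail},
\begin{equation}\label{ell}
\ell_j:=\int_{I_j}\nu\,dt\le T_j\lambda+\frac{C\epsilon_j}{G(\lambda)}\qquad\text{for every }\lambda>0 .
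\end{equation}

\emph{Case 1: $z(m_j)\le\kappa\epsilon_j$.} Since $z$ is nonincreasing, Lemma \ref{window} applies to the second half of $I_j$. So $T_j$ satisfies \eqref{time} with $\e=\epsilon_j$. If the third term in \eqref{time} is the largest, we take $\lambda=G^{-1}(\epsilon_j^{1-\theta})$ in \eqref{ell} and get $\ell_j\le C\epsilon_j^\theta$. Otherwise we take $\lambda=\sqrt{\epsilon_j}$. In both cases
\begin{equation}\label{case1}
\ell_j\le C\epsilon_j^\theta+\frac{C\sqrt{\epsilon_j}}{a(\sqrt{\epsilon_j})}\le C\epsilon_j^\theta+C\int_{\sqrt{\epsilon_{j+1}}}^{\sqrt{\epsilon_j}}\frac{ds}{a(s)} .
\end{equation}

\emph{Case 2: $z(m_j)>\kappa\epsilon_j$.} Let $Z(t)=\int_t^\infty\Phi(h)\,ds$. By (A3) we have $z\le CZ$, so that
\begin{equation}\label{Zlow}
Z(m_j)\ge c\,\epsilon_j .
\end{equation}
On the other hand, $Z\le C\cE$ by \eqref{tail}. Hence there is an integer $J\ge1$, independent of $j$, $t_0$ and $t^*$, such that $Z(t_{j+J})\le\frac12Z(m_j)$. Since $h$ is nonincreasing,
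\[
\epsilon_j\le C\int_{m_j}^{t_{j+J}}\Phi(h)\,dt\le CG(h(m_j))\int_{m_j}^{t_{j+J}}h\,dt,\qquad T_jh(m_j)\le2\int_{t_j}^{m_j}h\,dt .
\]
The choice $\lambda=h(m_j)$ in \eqref{ell} therefore gives
\begin{equation}\label{case2}
\ell_j\le C\int_{t_j}^{t_{j+J}}h\,dt .
\end{equation}

Almost every time belongs to at most $J$ of the intervals $[t_j,t_{j+J}]$. Summing \eqref{case1} and \eqref{case2} over $j$ and using $\|u_t\|\le C\nu$, we obtain \eqref{len}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Proposition \ref{omega}, the closure of the trajectory in $V$ is compact, so the topologies of $V$ and $H$ coincide on it. Hence there is $\delta>0$ such that $\|u(t)-\psi\|\le\delta$ implies $u(t)\in\cN$.

The right-hand side of \eqref{len} tends to zero as $t_0\to\infty$. As $\psi$ is a limit point, we can choose $t_0>0$ such that $\cE(t_0)\le\e_0$, $\|u(t_0)-\psi\|<\delta/2$, and this right-hand side is less than $\delta/2$. If $t^*>t_0$ were the first time with $\|u(t^*)-\psi\|=\delta$, then \eqref{len} would give $\|u(t^*)-\psi\|<\delta$, a contradiction. Thus $u(t)\in\cN$ for all $t\ge t_0$, and \eqref{len} shows that $\int_{t_0}^\infty\|u_t\|\,dt<\infty$.

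It follows that $u(t)$ converges in $H$, necessarily to $\psi$. By Proposition \ref{omega}, the convergence holds in $V$ and $u_t(t)\to0$ in $H$. \qed

\subsection{Proof of Theorem \ref{T3}}

Now $G(s)=s^{\alpha+1}$ and $\Phi(s)=s^{\alpha+2}$. Condition \eqref{stop} holds because $\alpha<1$. By \eqref{assS}, (A3) holds with $h(t)=C(1+t)^{-1-\rho/(\alpha+2)}$. So Theorem \ref{T2} applies, and we may use the notation of the proof of Proposition \ref{length} with $t^*=\infty$. Put
\[
\beta=\min\Big\{\frac2\alpha,\ \frac{\alpha+1}{1-(\alpha+2)\theta},\ 1+\alpha+\rho\Big\},
\]
where $2/\alpha=\infty$ if $\alpha=0$. We claim that $T_j\le C\epsilon_j^{-1/\beta}$ for all $j$.

In Case 1, \eqref{time} reads
\[
T_j\le C\Big(\epsilon_j^{-\frac\alpha2}+\epsilon_j^{-(\frac12-\theta)}+\epsilon_j^{-\frac{1-(\alpha+2)\theta}{\alpha+1}}\Big).
\]
The middle term is bounded by the first if $\alpha\ge1-2\theta$, and by the last otherwise. This gives the claim. In Case 2, \eqref{Zlow} yields $\epsilon_j\le C(1+m_j)^{-(1+\alpha+\rho)}$, and the claim follows from $T_j\le2m_j$.

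Summing over $j$, we get $t_{j+1}\le C\epsilon_j^{-1/\beta}$, and hence $\cE(t)\le C(1+t)^{-\beta}$. A direct computation shows that $(\beta-\alpha-1)/(\alpha+2)=\gamma>0$. By H\"older's inequality and \eqref{tail}, for $t\ge1$,
\[
\int_t^{2t}\|u_t\|\,ds\le Ct^{\frac{\alpha+1}{\alpha+2}}\cE(t)^{\frac1{\alpha+2}}\le Ct^{-\gamma}.
\]
Adding these bounds over the intervals $[2^kt,2^{k+1}t]$, $k\ge0$, we obtain \eqref{rate}. \qed

\begin{remark}
The pointwise form of the damping was used only in Lemma \ref{basic}. Theorems \ref{T2} and \ref{T3} therefore also hold for the nonlocal damping $a(\|u_t\|)u_t$, for which one takes $\nu_0=\|u_t\|$.
\end{remark}

\section{Necessity of the Damping Condition}

In this section we prove Theorem \ref{T4}. By (A1), the map $v\mapsto a(|v|)v$ is locally Lipschitz. Along a solution of \eqref{ode}, consider the angular momentum $L=u_1u_2'-u_2u_1'$ and the energy $\cH=\frac12|u'|^2+F(u)$. Since $F$ is radial, as long as $L>0$ we have
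\begin{equation}\label{LH}
L'=-a(|u'|)L,\qquad\cH'=-a(|u'|)|u'|^2,\qquad\Big(\frac{\cH}{L^2}\Big)'=\frac{2a(|u'|)F(u)}{L^2}\ge0 .
\end{equation}
We use the last inequality backward in time to find a solution whose energy is almost entirely rotational.

\medskip
\emph{Step 1. Backward solutions.} For $\delta\in(0,\frac12)$ let $u^\delta$ be the solution with $u^\delta(0)=(1,0)$ and $(u^\delta)'(0)=(0,\delta)$. At $t=0$ we have $L=\delta$ and $\cH=\frac12L^2$. By \eqref{LH}, at all negative times in the interval of existence,
\begin{equation}\label{cone}
L>0,\qquad\tfrac12|u'|^2+\tfrac14(|u|^2-1)^2\le\tfrac12L^2 .
\end{equation}
If in addition $L\le\frac12$, then \eqref{cone} implies $\frac12\le|u|\le2$ and $\frac12L\le|u'|\le L$. Therefore
\begin{equation}\label{Lbd}
a(L/2)L\le-L'\le a(L)L .
\end{equation}
In particular, $u^\delta$ can be continued backward as long as $L\le\frac12$. By the first inequality in \eqref{Lbd}, $L$ reaches $\frac12$ at a finite time $-T_\delta$. By the second, $a(\frac12)T_\delta\ge\log\frac1{2\delta}$, so $T_\delta\to\infty$ as $\delta\to0$.

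\medskip
\emph{Step 2. The limit solution.} The translates $u^\delta(\cdot-T_\delta)$ are bounded in $C^2([0,T_\delta])$, uniformly in $\delta$. Along a sequence $\delta\to0$ they converge in $C^1_{loc}([0,\infty))$ to a bounded solution $u$ of \eqref{ode} with $L(0)=\frac12$. By \eqref{LH}, $0<L\le\frac12$ for all $t\ge0$. So $u$ satisfies \eqref{cone} and \eqref{Lbd} on $[0,\infty)$.

The first inequality in \eqref{Lbd} shows that $L(t)\to0$, and then $|u(t)|\to1$ by \eqref{cone}. The second inequality gives
\[
\int_0^\infty L\,dt\ge\int_0^\infty\frac{-L'}{a(L)}\,dt=\int_0^{1/2}\frac{ds}{a(s)}=\infty .
\]
The polar angle of $u$ has derivative $L/|u|^2\ge L/4$, so it tends to infinity. Hence every point of the unit circle is a limit point of $u$. Finally, $F$ satisfies (A2) with $r=1$, and a solution of \eqref{ode} is a spatially constant solution of the Neumann problem. \qed

\section{Appendix}

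We state the two results used in the proof of Theorem \ref{T1}. The first is Hironaka's resolution of singularities \cite{H64}, in the form given in \cite{A70}.

\begin{lemma}\label{res}
Let $\varphi\not\equiv0$ be real analytic near a point of $\R^k$. There exist an open neighborhood $\mathcal U$ of this point, a real analytic manifold $M$ and a proper analytic map $\pi:M\to\mathcal U$ such that
\begin{itemize}
\item[(i)] $\pi$ is an isomorphism over $\mathcal U\setminus\varphi^{-1}(0)$;
\item[(ii)] every point of $M$ is the center of local analytic coordinates in which $\varphi\circ\pi$ is a monomial times a nonvanishing analytic function.
\end{itemize}
\end{lemma}

The map $\pi$ is surjective, since its image is closed and dense in $\mathcal U$. The second result is \cite[Theorem 1.1]{FS18}. A selection of a set-valued map $\Gamma$ is a map $X$ with $X(p)\in\Gamma(p)$ for all $p$. No regularity of $\Gamma$ is assumed.

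\begin{lemma}\label{FS}
Let $\Gamma$ assign to each point of a metric space a nonempty compact convex subset of $\R^n$. Suppose that the restriction of $\Gamma$ to every set of at most $2^n$ points has a selection with Lipschitz constant at most $\lambda$. Then $\Gamma$ has a selection with Lipschitz constant at most $C(n)\lambda$.
\end{lemma}

\end{document}
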